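\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\St}{St}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\at}{\mathord{@}}

\begin{document}
\title{Waring's problem in the first Grigorchuk group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Every non-trivial word has finite width in the first Grigorchuk
  group, and we prove that the products of three of its values always
  contain a subgroup of finite index. The number three is best
  possible. The widths themselves are unbounded: for $q$ a power of
  $2$, the width of $x^q$ lies between two constant multiples of
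  $q^\alpha$, where $\alpha=(2-\log_23)/3\approx0.138$. The theorem on
  three values extends to a large class of regular branched groups.
\end{abstract}
\maketitle

\section{Introduction}
Consider a group $\Gamma$ and a word $w$, that is, an element of the
free group on $x_1,\dots,x_p$. The \emph{values} of $w$ in $\Gamma$
are the elements $w(g_1,\dots,g_p)^{\pm1}$ with $g_i\in\Gamma$. The
\emph{width} of $w$ is the least $n$ such that the products of $n$
values exhaust the subgroup generated by the values. We call
\emph{virtual width} of $w$ the least $n$ such that these products
contain a finite-index subgroup of $\Gamma$. The two numbers are
analogues of $g(k)$ and $G(k)$ in Waring's problem: the first accounts
for all elements, and the second only for sufficiently deep ones.

Bartholdi, Groth and Lysenok~\cite{BGL} showed that $[x_1,x_2]$ has
width $2$ in the first Grigorchuk group $G$. That this width is finite
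is due to Lysenok, Miasnikov and Ushakov~\cite{LMU}. Here we pass from
the commutator to arbitrary words.

\begin{thma}\label{thm:A}
  Every non-trivial word has finite width in $G$, and virtual width at
  most $3$. If $q$ is a sufficiently large power of $2$, then $x^q$
  has virtual width exactly $3$.
\end{thma}

Finiteness of the width follows quickly from~\cite{BGL}. The substance
of the theorem is the bound $3$, which does not depend on the word. No
such bound holds for the width itself, and for power words we find its
exact order of growth.

\begin{thma}\label{thm:B}
  Set $\alpha=(2-\log_23)/3$. There are constants $C_1,C_2>0$ such
  that, for every power $q$ of $2$, the width of $x^q$ in $G$ lies
  between $C_1q^\alpha$ and $C_2q^\alpha$.
\end{thma}

Since $G$ is a $2$-group, the values of $x^n$ depend only on the
$2$-part of $n$, so Theorem~\ref{thm:B} covers all power words.

\subsection{Verbal width}
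A general reference is Segal's book~\cite{Segal}. Shalev~\cite{Shalev}
proved that three values of a given non-trivial word suffice to
express every element of a large enough non-abelian finite simple
group, and Larsen, Shalev and Tiep~\cite{LST} lowered this to two. If
the word may depend on the group, then the width is
unbounded~\cite{KN}. Among infinite finitely generated groups, Avni
and Meiri~\cite{AM} showed that all words have width bounded in terms
of $n$ in $\mathrm{SL}_n(\mathbb Z)$, for $n\ge3$. Thus $G$ satisfies
an analogue of Shalev's theorem, while the analogues of the theorems
of Larsen--Shalev--Tiep and of Avni--Meiri both fail in it.

For groups acting on rooted trees, the closest earlier results are
those of~\cite{BGL,LMU} and Fink's work~\cite{Fink} on products of
conjugates of the generators. Verbal subgroups of the full
automorphism group of a rooted tree are studied in~\cite{DGN}.

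\subsection{Branched groups}
Let $X$ be a finite alphabet with at least two letters, and let
$\Gamma$ be a self-similar group of automorphisms of the tree $X^*$,
transitive on every level. We say that $\Gamma$ is \emph{regular
branched} over $K$ if $K$ is a normal subgroup of finite index that
contains $K^X$, the product of one copy of $K$ below each vertex of
the first level; see~\cite{BGS} and Section~\ref{sec:ss}. Let $\St(n)$
be the kernel of the action of $\Gamma$ on $X^n$, and let
$\varepsilon_n$ be the proportion of elements of $\Gamma/\St(n)$ that
fix some vertex of $X^n$. The limit of $\varepsilon_n$ is the
\emph{fixed-point proportion} of $\Gamma$. The upper bounds in
Theorem~\ref{thm:A} are a case of the following result.

\begin{thma}\label{thm:C}
  Let $\Gamma$ be regular branched over $K$, with fixed-point
  proportion $0$. Assume that $K$ has finite abelianization and finite
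  commutator width. Then every non-trivial word has finite width in
  $\Gamma$, and virtual width at most $3$.
\end{thma}

The fixed-point proportion vanishes for all super strongly fractal
groups, by a theorem of Fari\~na-Asategui and Radi~\cite{FR1}. The
derived subgroup of a finitely generated profinite group is closed,
and its commutator width is finite, by Nikolov and Segal~\cite{NS}.
Theorem~\ref{thm:C} therefore also applies, for example, to the
closures of $G$ and of the Gupta--Sidki groups.

We point out two limitations. Finite commutator width is a hypothesis
here, and we do not establish it for any new group. Also, one of our
three factors is of the form $w(g_1,\dots,g_p)^{-1}$. This is
immaterial for power words, but we do not know whether the inverse can
be avoided in general.

\subsection{Sketch of proofs}
Finite commutator width gives a finite-index subgroup $L$ whose
elements are products of $N$ values of $w$ in $K$, for some $N$
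depending on $w$. We then find a value $g$ all of whose cycles on some
level have length at least $N$. A single value of $w$ can carry $N$
unrelated values of $w$ along each cycle, and a commutator with $g$
multiplies them together. This uses three values in total. To see that
two do not suffice, we place the non-commutator found in~\cite{BGL} at
a deep vertex and apply a parity argument.

For Theorem~\ref{thm:B} we attach to every cycle of an element of $G$
one of ten \emph{types}, and follow the types down the tree. This
shows that the length of a cycle can double at most three times every
five levels, on average. At that rate a quarter of the vertices drop
out every five levels. On the first level where $q$-th powers act
non-trivially, each of them therefore moves a proportion
$O(q^{-\alpha})$ of the vertices, and the lower bound follows. For the
upper bound we filter the subgroup generated by the $q$-th powers, and
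cover each layer by conjugates of powers that realize this extremal
behaviour. Apart from the results quoted from~\cite{BGL}, no machine
computation is used.

\section{Self-similar groups}\label{sec:ss}
Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The
\emph{state} $g\at v$ of a tree automorphism $g$ at $v\in X^*$ is
defined by $(vu)^g=v^gu^{g\at v}$, and a group is \emph{self-similar}
if it contains all states of its elements. We have
$(gh)\at v=(g\at v)(h\at v^g)$, whence
\begin{equation}\label{eq:conj}
  (s^g)\at v^g=(s\at v)^{g\at v}\qquad\text{if $s$ fixes $v$.}
\end{equation}
For a set $S$ of automorphisms, $S^{X^n}$ is the set of automorphisms
that fix $X^n$ pointwise and have all their states on that level in
$S$. We write $v*g$ for the automorphism that acts as $g$ below $v$
and trivially elsewhere.

\begin{defi}[Return state]
  Let $\ell(g,v)$ be the length of the cycle of $g$ through $v$. The
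  \emph{return state} of $g$ at $v$ is $g[v]=(g^{\ell(g,v)})\at v$.
\end{defi}

It is immediate that
\begin{equation}\label{eq:return}
  \ell(g,vu)=\ell(g,v)\,\ell(g[v],u),\qquad g[vu]=g[v][u],
\end{equation}
and that $(g^q)\at v=g[v]^{q/\ell(g,v)}$ if $\ell(g,v)$ divides $q$.

In the remainder of this section, $\Gamma$ and $K$ satisfy the
hypotheses of Theorem~\ref{thm:C}. We write $\kappa$ for the
commutator width of $K$, and set
\[L_j=(K')^{X^j},\qquad
  C(t)=\{[t^g,y]\mid g\in\Gamma,\ y\in K\}\quad\text{for }t\in\Gamma.\]
Each $L_j$ is a normal subgroup of finite index in $\Gamma$. Each
$C(t)$ is a subset of $K$ that contains $1$ and is invariant under
conjugation by $\Gamma$.

\subsection{Products of conjugates}
The first lemma is a form of the usual displacement argument;
compare~\cite{Grigorchuk,BIP,Fink}.

\begin{lem}\label{lem:displace}
  Suppose that $t\in\Gamma$ moves a vertex of $X^j$.
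  \begin{enumerate}
  \item Every element of $L_j$ is a product of $3\kappa|X|^j$ elements
    of $C(t)$.
  \item There is $N$ such that every element of $L_j$ is a product of
    $N$ conjugates of $t$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $v\in X^j$ be moved by $t$, and let $x,y\in v*K$. The groups
  $v*K$ and $(v*K)^t$ commute, and $[t,x]=(x^{-1})^tx$. Therefore
  \[[t,x]\,[t,y]\,[t,x^{-1}y^{-1}]=xyx^{-1}y^{-1}.\]
  So $v*f$ is a product of three elements of $C(t)$, for every
  commutator $f$ of $K$. By transitivity the same holds at every
  vertex of $X^j$, and (1) follows.

  For (2), we combine this identity with
  \[t^{r_1}t^{r_2}t^{r_3}=t^3\,[t,r_1^{t^2}]\,[t,r_2^t]\,[t,r_3].\]
  Choose $i\ge3$ with $t^i\in L_j$. Then $t^i\,(v*f)$ is a product of
  $i$ conjugates of $t$ for every commutator $f$ of $K$. Conjugating,
  we get for each $u\in X^j$ an element $\lambda_u\in L_j$ such that
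  all the $\lambda_u\,(u*f)$ are such products. Multiply together
  $\kappa$ of these for each $u$, and collect the $\lambda_u$ on the
  left. Conjugation by $L_j$ preserves the set of commutators of
  $u*K$, so the products obtained fill a coset $\lambda L_j$ with
  $\lambda\in L_j$.
\end{proof}

\subsection{Values without short cycles}
Fari\~na-Asategui and Radi~\cite{FR2} prove that random subgroups of
super strongly fractal profinite branch groups act freely on the
boundary of the tree. We need a finite version of that statement.

\begin{lem}\label{lem:girth}
  For all $p,\ell\ge1$ there are $g_1,\dots,g_p\in\Gamma$ and $n\ge0$
  such that no non-empty reduced word of length less than $\ell$ in
  the $g_i$ fixes a vertex of $X^n$.
\end{lem}
\begin{proof}
  The case $\ell=1$ is vacuous. Given $g_i$ and $n$ for $\ell$, fix a
  large $j$. Replace each $g_i$ by $r_ig_i$, where $r_i\in K^{X^n}$
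  and all the states $r_i\at v$, for $v\in X^n$, are independent and
  uniformly distributed in $K$ modulo $\St(j)$. The action on $X^n$ is
  unchanged.

  Let $u$ be a reduced word of length $\ell$ that fixes $v\in X^n$.
  No proper non-empty subword of $u$ fixes a vertex of $X^n$, so $u$
  traces from $v$ a simple cycle in the Schreier graph. Thus the state
  of $u$ at $v$ is a product in which $\ell$ different random states
  occur once each. Modulo $\St(j)$ it is uniformly distributed in a
  coset of $K$, and so it fixes a vertex of $X^j$ with probability at
  most $[\Gamma:K]\varepsilon_j$. There are finitely many pairs
  $(u,v)$, and $\varepsilon_j\to0$. For large $j$ some choice of the
  $r_i$ therefore satisfies the claim for $\ell+1$, on level $n+j$.
\end{proof}

\subsection{Product of 3 values}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
  Let $w\ne1$, and let $V$ be the set of all $w(y_1,\dots,y_p)$ with
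  $y_i\in K$. It contains $1$ and is invariant under conjugation by
  $\Gamma$. Applying Lemma~\ref{lem:girth} to the non-trivial word
  $w(x_1^i,\dots,x_p^i)$ with $i=[\Gamma:K]$, we see that $V$ contains
  some $t\ne1$. By Lemma~\ref{lem:displace}(2) there are $L=L_j$ and
  $N$ such that, for every $\ell\ge N$, each element of $L$ is a
  product of $\ell$ elements of $V$. In particular, the width of $w$
  is at most $N+[\Gamma:L]$.

  By Lemma~\ref{lem:girth} applied to $w,w^2,\dots,w^{N}$, there are a
  value $g$ of $w$ and a level $n$ on which all cycles of $g$ have
  length at least $N$. We claim that every $h$ in the finite-index
  subgroup $L^{X^n}$ can be written as
  \[h=g^{-1}\cdot g^r\cdot f\qquad\text{with }r\in K^{X^n},\ f\in V^{X^n}.\]
  Since $f$ is a value of $w$ in $K^{X^n}$, this will finish the proof.

  The equation splits over the cycles of $g$ on $X^n$. Let
  $v_0,v_1,\dots,v_\ell=v_0$ be one of them, and write
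  $g_i,h_i,r_i,f_i$ for the states at $v_i$. By~\eqref{eq:conj}, the
  equation at $v_i$ reads
  \[r_i=r_{i-1}^{g_{i-1}}\,h_i\,f_i^{-1}\qquad(1\le i\le\ell).\]
  Put $r_0=1$. For any $f_1,\dots,f_\ell\in V$, these equations define
  $r_1,\dots,r_\ell\in K$, and the only condition left is
  $r_\ell=1$. Expanding gives
  \[r_\ell=H\cdot(f_1^{-1})^{e_1}\cdots(f_\ell^{-1})^{e_\ell},\]
  where $H\in L$ and $e_1,\dots,e_\ell\in\Gamma$ do not depend on the
  $f_i$. Since $\ell\ge N$, we can choose the $f_i\in V$ so that
  $H=f_\ell^{e_\ell}\cdots f_1^{e_1}$.
\end{proof}

\section{The first Grigorchuk group}
From now on $X=\{1,2\}$. We write $g=\pair{g\at1,g\at2}$ if $g$ fixes
the first level. Otherwise we write $g=\pair{g\at1,g\at2}\sigma$ and
call $g$ \emph{active}. An element is \emph{active at $v$} if its
state at $v$ is active. The group $G$ is generated by
\[a=\pair{1,1}\sigma,\quad b=\pair{a,c},\quad c=\pair{a,d},\quad d=\pair{1,b},\]
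and $a^2=b^2=c^2=d^2=bcd=1$. Set
\[k=(ab)^2=\pair{ca,ac},\qquad z=(ad)^2=\pair{b,b},\]
and let $K$ be the normal closure of $k$. We use the following facts.
The first three are standard, see~\cite{BGS,Grigorchuk}. The last is
proved in~\cite[Theorem~A and Section~4]{BGL}.
\begin{enumerate}
\item[(G1)] $G$ is a $2$-group, transitive on every level. For every
  vertex $v$, the map $g\mapsto g\at v$ sends the stabilizer of $v$
  onto $G$.
\item[(G2)] $G$ is regular branched over $K$, and
  $K=(K\times K)\langle k\rangle$. The quotient $Q=G/K$ is the direct
  product of $\langle a,d\rangle$, dihedral of order $8$ with centre
  $\langle z\rangle$, and $\langle b\rangle$, of order $2$.
\item[(G3)] Every finite-index subgroup of $G$ contains some
  $\St(n)$. The index of $K'$ is finite; we fix $e\ge1$ with
  $\St(e)\le K'$.
\item[(G4)] $K$ has commutator width $2$, and contains an element that
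  is not a commutator in $G$.
\end{enumerate}
Note that $\St(j+e)\le L_j$ for all $j$.

\subsection{Fixed points}
The next lemma is a special case of~\cite{FR1}. We include a direct
proof, by the martingale method of Jones~\cite{Jones}.

\begin{lem}\label{lem:fpp}
  The fixed-point proportion of $G$ is $0$.
\end{lem}
\begin{proof}
  Let $g$ be Haar-random in the closure of $G$, and let $Y_n$ be its
  number of fixed vertices in $X^n$. Take $n\ge4$ and condition on the
  action of $g$ on $X^n$. The conditional distribution is invariant
  under multiplication by $\St(n)$.

  For $u\in X^{n-1}$, the element $u*k\in\St(n)$ is active at $u1$ and
  $u2$, and at no other vertex of $X^n$. So $g$ is active at each
  vertex of $X^n$ with probability $1/2$, and $(Y_n)_{n\ge4}$ is a
  martingale. Being non-negative and integer-valued, it is almost
  surely eventually constant.

  Suppose $Y_n>0$, so that $g$ fixes two siblings $u1,u2\in X^n$. The
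  element $k^4$ fixes $X^3$ and has all its states there equal to
  $b$. Placed at the ancestor of $u$ on level $n-4$, it gives an
  element of $\St(n)$ that is active at $u1$ but not at $u2$. Hence,
  with probability $1/2$, the element $g$ is active at both or neither
  of $u1,u2$. Multiplication by $u*k$ preserves this event, and on it
  changes $Y_{n+1}$ by $\pm4$. Thus $Y_{n+1}\ne Y_n$ with probability
  at least $1/4$, and the eventual value of $Y_n$ is almost surely $0$.
\end{proof}

So Theorem~\ref{thm:C} applies to $G$, which proves the first sentence
of Theorem~\ref{thm:A}.

\subsection{Two values do not suffice}
By (G4), choose $h_0\in K$ that is not a commutator in $G$, and $j\ge1$
with $h_0\notin\St(j)$.

\begin{pro}
  Let $q\ge2^j$ be a power of $2$. For every vertex $v$, the element
  $v*h_0$ is not a product of two $q$-th powers.
\end{pro}
\begin{proof}
  Otherwise $g=(v*h_0)g'$ for some $g=x^q$ and $g'=y^q$. Let $n$ be
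  the level of $v$. The elements $g,g'$ have the same cycles on
  $X^n$. Their return states agree outside the cycle $Z$ through $v$,
  while $g[v]=h_0\,g'[v]$.

  Form a bipartite multigraph whose nodes are the cycles of $x$ and
  the cycles of $y$ on $X^n$. Its edges are the cycles of $g$, each
  joining the cycle of $x$ and the cycle of $y$ that contain it. A
  node of length $\ell$ has degree $\min(\ell,q)$, which is even
  unless $\ell=1$.

  Since $x$ commutes with $g$, the return states of $g$ along a cycle
  of $x$ are conjugate in $G$, by~\eqref{eq:conj}. Label that node by
  their conjugacy class. Label the cycles of $y$ likewise, using
  $g'$. Every edge other than $Z$ joins nodes with equal labels. The
  label of a node of length $1$ consists of $q$-th powers.

  Delete the edge $Z$. If its ends remain connected, then $g[v]$ is
  conjugate to $g'[v]$, so $h_0=g[v]\,g'[v]^{-1}$ is a commutator. If
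  not, then in the component of each end the original degrees have odd
  sum, so both components contain a node of length $1$. Then $g[v]$
  and $g'[v]$ are $q$-th powers. All $q$-th powers lie in $\St(j)$, so
  $h_0\in\St(j)$. Both cases contradict the choice of $h_0$ and $j$.
\end{proof}

By (G3), every finite-index subgroup contains $v*h_0$ for all deep
enough $v$. The proof of Theorem~\ref{thm:A} is complete.

\subsection{Normal subgroups}
The normal subgroups of $G$ are described in detail
in~\cite{Bartholdi}. We need only the following coarse statement, and
derive it from the well-known uniseriality of the permutation modules.

\begin{lem}\label{lem:central}
  The index of $[N,K]$ in $N$ is bounded, as $N$ ranges over the
  normal subgroups of $G$ contained in $K$.
\end{lem}
\begin{proof}
  We first show by induction that the $G$-submodules of
  $V_j=\mathbb F_2^{X^j}$ form a chain, and hence are cyclic. View
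  $V_{j-1}$ inside $V_j$ as the functions constant on siblings. It is
  the kernel of the surjection $V_j\to V_{j-1}$ that sums over
  siblings. It thus suffices to prove that a submodule
  $U\not\le V_{j-1}$ contains $V_{j-1}$.

  The image of $U$ in $V_{j-1}$ is non-zero, so it contains the
  constants. Hence $U$ contains a function $f$ supported on exactly
  one child of each vertex of $X^{j-1}$. One of the generators,
  say $g$, is active at exactly one vertex of $X^{j-1}$. Then $f+f^g$
  belongs to $V_{j-1}$ and has odd weight there. It lies outside the
  unique maximal submodule, that of even-weight functions, and so
  generates $V_{j-1}$.

  Now let $N\ne1$, and take $j$ maximal with $N\le\St(j)$. By
  Lemma~\ref{lem:displace}(1) we have $L_{j+1}\le[N,K]$. The group
  $N/L_{j+1}$ embeds in a direct product of copies of $P=G/L_1$,
  indexed by $X^j$. Write $|P|=2^\lambda$. A central series of $P$
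  with factors of order $2$ induces a $G$-invariant series of
  $N/L_{j+1}$, whose $\lambda$ factors are submodules of $V_j$. So
  $N/L_{j+1}$ is generated by $\lambda$ conjugacy classes of $G$. It
  follows that $N/[N,K]$ is abelian, is generated by $16\lambda$
  elements, and has exponent at most $2^\lambda$.
\end{proof}

\section{Cycles}
As in~\cite{LMU,BGL}, we keep track of elements modulo $K$ when
passing to states. Here we do so for return states.

\subsection{Types}
\begin{defi}[Type, children]
  The \emph{type} of $h\in G$ is the conjugacy class of $hK$ in $Q$.
  We denote the ten types by their representatives $1,z,b,bz,c,d$,
  which are inactive, and $a,ab,ac,ad$, which are active. The
  \emph{children} of $h$ are $h[1]$ and $h[2]$.
\end{defi}

If $h$ is inactive, its children are its two states. If $h$ is active,
they are the conjugate elements $(h\at1)(h\at2)$ and $(h\at2)(h\at1)$.

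\begin{lem}\label{lem:types}
  The types of the children of an element of type $\tau$ form one of
  the unordered pairs in the following table. \textup(The numbers
  $\varphi(\tau)$ are used below.\textup)
  \[\begin{array}{c|c|l}
      \tau&\varphi(\tau)&\text{children}\\\hline
      1&1&\{1,1\},\ \{z,z\},\ \{ac,ac\}\\
      z&3&\{b,b\},\ \{bz,bz\},\ \{ad,ad\}\\
      b&0&\{a,c\}\\
      bz&5&\{ab,d\}\\
      c&3&\{a,d\},\ \{ab,c\}\\
      d&5&\{1,b\},\ \{z,bz\},\ \{ac,ad\}
    \end{array}\qquad
    \begin{array}{c|c|l}
      \tau&\varphi(\tau)&\text{children}\\\hline
      a&3&\{1,1\}\\
      ab&6&\{ac,ac\}\\
      ac&4&\{ad,ad\}\\
      ad&2&\{b,b\}
    \end{array}\]
  Conversely, let the types of $h_1,h_2\in G$ form a pair in the row
  of $\tau$, with $h_1=h_2$ if $\tau$ is active. Then some element of
  type $\tau$ has children conjugate to $h_1$ and $h_2$, in some order.
\end{lem}
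\begin{proof}
  Conjugating an element conjugates its children and possibly
  exchanges them. By (G2) it is therefore enough to consider
  $h=\pair{y_1,y_2}k^i\tau$ with $y_1,y_2\in K$. For inactive $\tau$,
  the states of $h$ modulo $K$ are
  \[\begin{array}{c|cccccc}
      \tau&1&z&b&bz&c&d\\\hline
      i=0&(1,1)&(b,b)&(a,c)&(ab,d)&(a,d)&(1,b)\\
      i=1&(ca,ac)&(da,ad)&(c,a)&(d,ab)&(c,ab)&(ca,ad).
    \end{array}\]
  Increasing $i$ by $2$ multiplies both entries by $z$, and this
  changes the type of the central elements $1,z,b,bz$ only. For active
  $\tau$ we have $h[1]\equiv(\tau\at1)^{(ac)^i}(\tau\at2)$ modulo $K$,
  and
  \[a=\pair{1,1}\sigma,\quad ab=\pair{c,a}\sigma,\quad
    ac=\pair{d,a}\sigma,\quad ad=\pair{b,1}\sigma.\]
  This gives the table.

  For the converse, choose $i$ that yields the required pair. In the
  inactive case, the two children range independently over two full
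  cosets of $K$ as $y_1,y_2$ vary. In the active case, $h[1]$ ranges
  over a full coset. These cosets contain conjugates of $h_1$ and $h_2$.
\end{proof}

\subsection{The graph of types}
Draw an edge $\tau\to\tau'$ whenever $\tau'$ occurs in the row of
$\tau$, and call the edge \emph{active} if $\tau$ is. For $x\in G$ and
$v\in X^n$, the types of the return states of $x$ at the prefixes of
$v$ form a path $\tau_0\to\dots\to\tau_n$, the \emph{path of $(x,v)$}.
By~\eqref{eq:return} we have $\ell(x,v)=2^j$, where $j$ is its number
of active edges. By the converse in Lemma~\ref{lem:types}, every path
in the graph is the path of some pair $(x,v)$.

\begin{defi}[Excess]
  The \emph{excess} of an edge $\tau\to\tau'$ is
  $\varphi(\tau)-\varphi(\tau')-2$ if it is active, and
  $\varphi(\tau)-\varphi(\tau')+3$ otherwise. Edges of excess $0$ are
  \emph{tight}. We write $E(x,v)$ for the total excess of the path of
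  $(x,v)$.
\end{defi}

The table shows that all excesses are non-negative. So, in the
notation above,
\begin{equation}\label{eq:excess}
  0\le E(x,v)=3n-5j+\varphi(\tau_0)-\varphi(\tau_n)\le3n-5j+6.
\end{equation}
The tight edges are exactly those of the two circuits
\[b\to a\to1\to ac\to ad\to b,\qquad b\to c\to ab\to ac\to ad\to b,\]
which we call \emph{blocks}. Each has five edges, three of them
active. We call the seven types on the blocks \emph{tight} as well.

\begin{lem}\label{lem:detour}
  A path between tight types that contains a non-tight edge has excess
  at least $3$.
\end{lem}
\begin{proof}
  The non-tight edges between tight types are $1\to1$, $c\to a$ and
  $c\to c$, each of excess $3$. The edges entering $\{z,bz,d\}$ have
  excess $1$, and those leaving it have excess at least $2$.
\end{proof}

\begin{lem}\label{lem:block}
  For every $h'\in G$ of type $b$ there is $h\in G$ of type $b$ such
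  that, for at least three quarters of the vertices $u\in X^5$, we
  have $\ell(h,u)=8$ and $h[u]$ is conjugate to $h'$.
\end{lem}
\begin{proof}
  We use Lemma~\ref{lem:types} repeatedly to build elements $h_\tau$
  of type $\tau$, prescribing children up to conjugacy. Give $h_{ad}$
  two children $h'$, and $h_{ac}$ two children $h_{ad}$. Give both
  $h_1$ and $h_{ab}$ two children $h_{ac}$. Give $h_a$ two children
  $h_1$, and $h_c$ one child $h_{ab}$. Finally, give $h$ the children
  $h_a$ and $h_c$. All vertices on the side of $h_a$, and half of
  those on the side of $h_c$, are as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}
Let $q=2^\nu$ with $\nu\ge1$; note that $q^\alpha=(4/3)^{\nu/3}$. Let
$m$ be the first level on which some $q$-th power acts non-trivially,
that is, on which some element of $G$ has a cycle of length $2q$. All
implied constants below are absolute.

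\begin{lem}\label{lem:m}
  We have $-6\le3m-5(\nu+1)\le-4$.
\end{lem}
\begin{proof}
  The first inequality follows from~\eqref{eq:excess}. The path
  $ab\to ac\to ad\to b\to a\to1$ has initial segments with $n$ edges,
  $j$ of them active, for $(n,j)=(2,2),(3,3),(5,4)$. In each case
  $3n-5j\le-4$. Each segment can be prolonged by going round a tight
  circuit, which adds $(5,3)$ to $(n,j)$. In this way we reach every
  $j\ge2$, in particular $j=\nu+1$.
\end{proof}

In particular, $(4/3)^{m/5}$ and $q^\alpha$ differ by a bounded factor.

\subsection{The lower bound}
\begin{pro}\label{pro:support}
  A $q$-th power moves at most a proportion
  $(3/4)^{\lfloor(m-4)/5\rfloor}$ of the vertices of $X^m$.
\end{pro}
\begin{proof}
  Suppose that $x^q$ moves $v\in X^m$, so that $\ell(x,v)=2q$. The
  first and last edges of the path of $(x,v)$ are active, since
  otherwise a shorter path would have $\nu+1$ active edges. So the
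  path starts and ends at tight types. Its excess is at most $2$,
  by~\eqref{eq:excess} and Lemma~\ref{lem:m}. By
  Lemma~\ref{lem:detour}, all its edges are tight.

  A path of tight edges reaches $b$ after at most four steps, their
  number depending only on its initial type. It then runs through
  blocks. An element of type $b$ has a child of type $c$, and that
  child has at most one child of type $ab$. So, in each block, at
  least a quarter of the remaining vertices are lost to a non-tight
  edge.
\end{proof}

The subgroup generated by the $q$-th powers is normal and acts
non-trivially on $X^m$. All its orbits there have size at least $2$,
so one of its elements moves at least half of $X^m$. By
Proposition~\ref{pro:support}, that element is not a product of fewer
than $\frac12(4/3)^{\lfloor(m-4)/5\rfloor}$ values of $x^q$. This
gives the lower bound in Theorem~\ref{thm:B}.

\subsection{Spreading a state over a level}
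\begin{defi}[Spreading]
  Let $s\in\St(n)$ and $t\in G$. We say that $s$ \emph{spreads $t$
  over $X^n$ at cost $\omega$} if there is a family $\Delta$ of
  elements of $G$, with at most $\omega$ members in each coset of $K$,
  such that the following holds: for all $v\in X^n$ and $g\in G$ there
  is $\gamma\in\Delta$ for which $(s^\gamma)\at v$ is conjugate to
  $t^g$ by an element of $K$.
\end{defi}

For instance, $t$ spreads itself over $X^0$ at cost $1$, with $\Delta$
a transversal of $K$.

\begin{lem}\label{lem:use}
  If $s$ spreads $t$ over $X^n$ at cost $\omega$, then every element
  of $C(t)^{X^n}$ is a product of at most $32\omega$ conjugates of
  $s^{\pm1}$.
\end{lem}
\begin{proof}
  Let the given element have state $[t^{g_v},y_v]$ at $v\in X^n$.
  Assign to each $v$ a member $\gamma\in\Delta$ and an element
  $y'_v\in K$ with $((s^\gamma)\at v)^{y'_v}=t^{g_v}$. For
  $\gamma\in\Delta$, let $r,r'\in K^{X^n}$ have states $y_v,y'_v$ at
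  the vertices assigned to $\gamma$, and trivial states elsewhere. Then
  $[s^{\gamma r'},r]$ has the required states at those vertices, and
  trivial states elsewhere. Take the product over the at most
  $16\omega$ members of $\Delta$.
\end{proof}

\begin{lem}\label{lem:cost}
  Set $A=[K:K^{X^5}]$. Let $1\le i\le5$ and $s\in\St(i+n)$, and
  suppose that at least a proportion $\delta>0$ of the states of $s$
  on $X^i$ are conjugate to $s'$. If $s'$ spreads $t$ over $X^n$ at
  cost $\omega'$, then $s$ spreads $t$ over $X^{i+n}$ at cost
  $\omega'/\delta+A$.
\end{lem}
\begin{proof}
  Let $\Delta'$ be a family for $s'$. Let $\omega$ be the least
  multiple of $[K:K^{X^i}]$ with $\delta\omega\ge\omega'$, so that
  $\omega\le\omega'/\delta+A$. Start with a family $\Delta$ of
  $16\omega$ elements, equally distributed among the cosets of
  $K^{X^i}$ in $G$. Call $u\in X^i$ good if $s\at u$ is conjugate to
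  $s'$, and in that case fix $e_u\in G$ with $s\at u=(s')^{e_u}$.

  Fix $v\in X^i$, and for $\gamma\in\Delta$ put $u=v^{\gamma^{-1}}$.
  The action $(u,gK)^\gamma=(u^\gamma,g(\gamma\at u)K)$ of $G$ on
  $X^i\times Q$ is transitive by (G1), and $K^{X^i}$ acts trivially.
  So the pair $(u,(\gamma\at u)K)$ is equidistributed in $X^i\times Q$
  as $\gamma$ runs over $\Delta$. Consequently, for each coset of $K$,
  there are at least $\delta\omega\ge\omega'$ members $\gamma$ for
  which $u$ is good and $e_u(\gamma\at u)$ lies in that coset.

  Multiplying $\gamma$ on the right by an element of $v*K$ moves
  $e_u(\gamma\at u)$ arbitrarily within its coset. It changes neither
  $\gamma K^{X^i}$ nor the corresponding data at other vertices. We may
  therefore arrange, for all $v\in X^i$ at once, that every
  $\gamma'\in\Delta'$ occurs as some $e_u(\gamma\at u)$. For that
  $\gamma$ we have $(s^\gamma)\at v=(s')^{\gamma'}$,
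  by~\eqref{eq:conj}. So $\Delta$ has the required property.
\end{proof}

\begin{pro}\label{pro:spread}
  Let $x\in G$ and $v\in X^n$ with $n<m$, and set $t=(x^q)\at v$. Then
  some $q$-th power spreads $t$ over $X^n$ at cost
  $O\big(2^{9E(x,v)}(4/3)^{n/5}\big)$.
\end{pro}
\begin{proof}
  Write $E=E(x,v)$. The path of $(x,v)$ has at most $E$ non-tight
  edges, which cut it into at most $E+1$ segments of tight edges. Each
  segment consists of blocks and at most $8$ further edges. So the
  path is a concatenation of \emph{pieces}, namely at most $n/5$
  blocks and at most $9E+8$ single edges.

  Let $\tau_i$ be the $i$-th type on the path, and let $\ell_i\le q$
  be the length of the cycle of $x$ through the prefix of $v$ of
  length $i$. Working backwards, we choose an element $y_i$ of type
  $\tau_i$ at each endpoint $i$ of a piece, and put
  $s_i=y_i^{q/\ell_i}$. Start with $y_n=x[v]$, so that $s_n=t$. Given
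  a piece from $i$ to $i'$ and the element $y_{i'}$, there is $y_i$
  such that
  \[\ell(y_i,u)=\ell_{i'}/\ell_i\quad\text{and}\quad
    y_i[u]\text{ is conjugate to }y_{i'}\]
  for at least a proportion $\delta$ of the vertices $u\in X^{i'-i}$.
  Here $\delta=3/4$ for a block, by Lemma~\ref{lem:block}, and
  $\delta=1/2$ for an edge, by Lemma~\ref{lem:types}. At these
  vertices, $s_i\at u$ is conjugate to $s_{i'}$.

  The element $s_0=y_0^q$ lies in $\St(m-1)\le\St(n)$, so
  $s_i\in\St(n-i)$ for all $i$. We may thus apply
  Lemma~\ref{lem:cost} to the pieces in turn, starting from cost $1$.
  Since $\delta\le3/4$, we have
  \[(\omega'/\delta+A)+3A\le(\omega'+3A)/\delta.\]
  Hence $s_0$ spreads $t$ at cost $(1+3A)\,2^{9E+8}(4/3)^{n/5}$.
\end{proof}

\subsection{The upper bound}
Set $n_*=m-1-e$. Since all widths are finite, we may discard finitely
many $q$ and assume $n_*\ge0$. For $0\le n\le n_*$, define
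\[S_n=\{(x^q)\at v\mid x\in G,\ v\in X^n\},\qquad
  N_n=\langle S_n\rangle^G,\qquad M_n=[N_n,K].\]
Thus $N_0$ is the subgroup generated by the $q$-th powers, and $M_n$
is generated by the sets $C(t)$ with $t\in S_n$. By the choice of $m$,
we have $N_n\le\St(m-1-n)\le K$, while $S_n\not\subseteq\St(m-n)$.
Lemma~\ref{lem:displace}(1) then gives $M_n\ge L_{m-n}$. Put
\[D_n=M_{n+1}\times M_{n+1}\quad\text{for }n<n_*,\qquad D_{n_*}=L_{e+1}.\]
These are normal subgroups of $G$, and in all cases
\[D_n\ge L_{m-n}\ge\St(m-n+e).\]
The image of $M_n$ in $G/D_n$ has bounded order. This is clear for
$n=n_*$. For $n<n_*$ it follows from
$M_n\le N_n\le N_{n+1}\times N_{n+1}$ and Lemma~\ref{lem:central}.

Call $t\in S_n$ \emph{relevant} if $t\notin\St(m-n+e)$. A relevant
$t=(x^q)\at v$ moves some $u\in X^{m-n+e}$, so $\ell(x,vu)\ge2q$.
By~\eqref{eq:excess} and Lemma~\ref{lem:m},
\[E(x,v)\le E(x,vu)\le3(m+e)-5(\nu+1)+6\le3e+2.\]
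Proposition~\ref{pro:spread} and Lemma~\ref{lem:use} now show:
\begin{itemize}
\item[(*)] if $t\in S_n$ is relevant, then every element of
  $C(t)^{X^n}$ is a product of $O((4/3)^{n/5})$ values of $x^q$.
\end{itemize}

If $t$ is not relevant, then $C(t)\subseteq D_n$. So the image of
$M_n$ in $G/D_n$ is generated by the sets $C(t)$ with $t$ relevant.
This image has bounded order and each $C(t)$ contains $1$. Hence there
is a sequence $t_1,\dots,t_i$ of relevant elements, of bounded length,
with
\[M_n\subseteq C(t_1)\cdots C(t_i)\,D_n.\]
Apply this at all vertices of $X^n$ simultaneously. By~(*), every
element of $M_n^{X^n}$ is a product of $O((4/3)^{n/5})$ values of
$x^q$ and one element of $D_n^{X^n}$. For $n<n_*$, the latter group is
$M_{n+1}^{X^{n+1}}$, and we can repeat the step.

It remains to treat the two ends of this chain. By
Lemma~\ref{lem:central}, every element of $N_0$ is a product of
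boundedly many values of $x^q$ and one element of $M_0$. At the other
end, choose $t\in S_{n_*}$ outside $\St(e+1)$. It is relevant, and by
Lemma~\ref{lem:displace}(1) every element of $D_{n_*}$ is a product of
$6\cdot2^{e+1}$ elements of $C(t)$. By~(*), every element of
$D_{n_*}^{X^{n_*}}$ is then a product of $O((4/3)^{n_*/5})$ values of
$x^q$.

Altogether, the width of $x^q$ is
\[O\Big(\sum_{n=0}^{n_*}(4/3)^{n/5}\Big)=O\big((4/3)^{m/5}\big)=O(q^\alpha),\]
and Theorem~\ref{thm:B} is proved.\qed

\end{document}
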